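# Dynamic Sequences in High-Order Entropy: Smaller Redundancy and a Lower Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Munro and Nekrich maintain a string under access, rank, select, insertions and deletions in optimal worst-case time, using O(n(log log σ)³) bits beyond the k-th order entropy for k = o(log_σ n). We keep their time bounds, allow every k ≤ (log_σ n)/4, and reduce the redundancy to O(n(log log n)²/(log_σ n)^{1/30}). This is asymptotically smaller for every alphabet size. It is o(n) unless log σ is within a poly(log log n) factor of log n. We also prove that Ω(n/log_σ n) redundant bits are necessary for a wide range of alphabets, even without updates.

## 1. Results

Let S be a string of length at most n over an alphabet of size σ, where 2 ≤ σ ≤ n. The query access(i) returns S[i], rank_a(i) counts the occurrences of a in S[1..i], and select_a(j) returns the position of the j-th a. An update inserts or deletes one symbol. Write

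μ = log log n, λ = (log n)/μ, β = log_σ n, 𝓗_k(S) = |S|·H_k(S),

where H_k is the k-th order empirical entropy. The *redundancy* is the space used beyond 𝓗_k(S). Time Θ(λ) per operation is optimal [FS].

### Previous work

Munro and Nekrich [MN, Theorems 2 and 3] support all five operations in O(λ) worst-case time and extract L consecutive symbols in O(λ + L/β) time. For k = o(β), their stated space is

𝓗_k(S) + O(nμ/β + n(log log σ)³) bits, (1)

where log log σ is read as at least 1. They use the storage scheme of [FV], whose bound has a further term O(nk(log σ)/β). We compare against (1) without that term. To our knowledge, (1) is the best previous bound for this problem.

Related results treat restricted versions.

- For k = 0 with amortized updates, the conference version of [NN] states redundancy O(n + σ log^{1+ε} n). The journal version states o(n log σ) + O(σ log n).
- For static strings, the index of [GOR] adds O(n(log σ)/t + n log log σ) bits to a store such as [FV] and makes O(t) accesses per query.
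- Recent low-redundancy structures handle ordered sets [KLZ], or zero-order arrays without rank, select or insertions [BHKLZ].

### New results

We use a word RAM with Θ(log n)-bit words. Space is the number of allocated bits, including tables and workspace.

**Theorem 1.** There is a deterministic structure that supports access, rank, select, insertion and deletion in O(λ) worst-case time and extracts L consecutive symbols in O(λ + L/β) time. At all times, and simultaneously for all 0 ≤ k ≤ β/4, it uses

**𝓗_k(S) + O(nμ²/β^{1/30}) bits.**

If σ ≤ √(log n), the redundancy is O(nμ/β).

| Alphabet | Redundancy in (1) | Theorem 1 |
|---|---|---|
| log σ ≤ log^{1−ε} n | O(n(log log σ)³) | n/log^{Ω(1)} n |
| log σ ≤ (log n)/μ⁶¹ | O(n(log log σ)³) | o(n) |
| all larger σ ≤ n | O(n(log log σ)³) | O(n(log log σ)²) |

**Theorem 2.** Let log⁷ n ≤ σ ≤ n^{1/100} and k = ⌊β/4⌋. Suppose every string S of length n is stored in 𝓗_k(S) + r bits, so that select is answered deterministically with t probes to Θ(log n)-bit cells. If t → ∞ and t log log t = o(log n), then

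r = Ω(n log σ/(t log t)).

In particular, query time O(λ) forces **r = Ω(n/β)**.

In this range of σ, the optimal redundancy per symbol is therefore β^{−Θ(1)}, up to a factor μ². For σ = n^ε with constant ε ≤ 1/100, redundancy o(n) is impossible and Theorem 1 is within O(μ²) of optimal. We do not determine the exponent of β. For k = 0 with amortized updates and β ≤ μ⁶⁰, we do not improve the O(n) term stated in [NN].

The upper bound has three main parts. A midpoint code avoids paying for a context in every machine word (Section 3). A deterministic inversion scheme gives a rank/select index with o(1) bits per symbol (Sections 4 and 5). Finally, we store the old, indexed version of the string relative to a much more recent version, so that slow reindexing does not harm compression (Section 7).

## 2. Preliminaries

Assume n is large. We use the standard characterization (see [Ga])

𝓗_k(S) = min_P Σ_{i>k} log(1/P(S[i] | S[i−k..i−1])), (2)

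where P ranges over conditional distributions. It shows that 𝓗_k is nonincreasing in k and that 𝓗_k(U) + 𝓗_k(V) ≤ 𝓗_k(UV). So it suffices to prove Theorem 1 for k₀ = ⌊β/4⌋.

Until Section 7.4, assume σ ≤ n/log⁶ n. We cut strings into units of four sizes.

- A *digit* has b = max(1, k₀) = Θ(β) symbols.
- A *block* has B = b⌈λ⌉ ≤ log² n symbols.
- A *chunk* has m = σB⌈log n⌉² symbols.
- A *piece* is a whole number of chunks and has Θ(n/log² n) symbols.

Put ℓ = log σ + μ. Then log m = O(ℓ) and ℓ = O(μ(log n)/β). Spending O(log n) bits per block costs O(nμ/β) bits in total, and terms O(n/log n) are negligible. Lookup tables of O(n^{3/4}) words let us filter or merge O(B) packed symbols according to a bit mask in O(λ) time.

The *key* of position i in a string X is (X[i], i), and keys are ordered lexicographically. Let cnt_X(a,i) be the number of keys that are at most (a,i). Let pos_X(r) be the position with the r-th smallest key. Then

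rank_a(i) = cnt(a,i) − cnt(a,0) and select_a(j) = pos(cnt(a,0) + j).

We therefore implement cnt and pos. The following tools are deterministic, with worst-case bounds.

**(F1)** [MN, Lemma 2] A string of length at most u, where σ ≤ u = O(n), can be kept in O(u log σ) bits with access, rank, select and updates in O(λ) time. Adding a bit vector of the symbol counts in unary gives cnt and pos.

**(F2)** [B+, Theorem 2; MN, Lemma 6] A list of O(n) items with nonnegative weights of size polylog n can be kept in O(1) words per item. Indexing, prefix sums, search by prefix sum, insertion, deletion and weight changes take O(λ) time.

**(F3)** A sorted list of z integers of O(log n) bits has an O(z)-word predecessor structure with O(μ) query time and O(z) construction time. To obtain it, put every ⌈log² n⌉-th integer in an x-fast trie [Wi] with deterministic dictionaries [HMP], and finish by binary search.

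**(F4)** A z-element subset of [U], where U ≤ n^{O(1)}, can be stored in O(zμ + U/log² n + log n) bits with membership, rank and select in O(μ) time. To obtain it, cut [U] into intervals of length ⌈log³ n⌉, store the offsets within each interval, and apply (F3) to the cumulative counts.

**(F5)** [He, MRRR] For a permutation π of [z] and τ ≥ 1, there is an index of O(z + (z/τ) log z) bits that computes π⁻¹ with O(τ) evaluations of π. It is built in O(z) time from a table of π, by placing a back pointer at every τ-th element of each long cycle.

## 3. Storing a piece

Let X₁, …, X_s be the blocks of a piece. Suppose each X_j comes with a *proxy* string Z_j of length at most 2B. Suppose also that we are given a common subsequence of X_j and Z_j, as two bit masks. Let e_j be the total number of unmatched symbols in X_j and Z_j.

Cut each proxy into digits from the left. A *pair* is two consecutive full digits of one proxy. Define

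Γ = min_Q Σ_{pairs (x,y)} log(1/Q(x,y)),

where Q ranges over stochastic matrices indexed by digits. If k₀ = 0, we restrict Q to have identical rows. In both cases the empirical frequencies attain the minimum.

**Lemma 3.** The piece can be stored in Γ + O(s log n + ℓΣe_j + n/log⁴ n) bits, so that a symbol is read in O(μ) time and a block in O(λ) time. Construction takes O(sλ + n/log⁴ n) time.

*Proof.* We first store the proxies. For each one, store explicitly its length, its first and last full digits, and any leftover symbols.

If k₀ = 0, encode every other symbol by its rank in order of decreasing empirical probability. A symbol of probability p has rank at most 1/p. The binary ranks therefore take Γ + O(sλ) bits, and the tables take O(σ log n) bits.

If k₀ ≥ 1, there are at most n^{1/4} different digits. Take the optimal Q and put W(x,y) = ⌈nQ(x,y)⌉/(2n). Then W ≥ Q/2 entrywise, and the row sums of W are at most 1.

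Let z₀, …, z_d be the full digits of a proxy, and write w(i,j) = W^{j−i}(z_i, z_j). We encode the interval (0,d) recursively. For an interval (i,j) with j − i ≥ 2, let h = ⌊(i+j)/2⌋ and order all digits y by decreasing weight

W^{h−i}(z_i, y) · W^{j−h}(y, z_j).

Write the rank of z_h in binary, and recurse on (i,h) and (h,j).

The weights sum to w(i,j), so this rank is at most w(i,j)/(w(i,h)w(h,j)). The product of these bounds telescopes to

w(0,d) / Π_i w(i,i+1) ≤ Π_i 2/Q(z_i, z_{i+1}).

Hence the ranks again take Γ + O(sλ) bits.

Each order depends only on (j−i, z_i, z_j). We tabulate all orders and their inverses in n^{3/4} polylog n time and bits, using exact arithmetic on integers of polylog n bits.

In both cases, store a pointer to each block and an O(μ)-bit offset for each codeword. This costs O(log n) bits per block. One digit is decoded by following O(log λ) = O(μ) levels of the recursion. A whole proxy is encoded or decoded in O(λ) time.

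To recover X_j from Z_j, store the unmatched symbols of X_j explicitly. Store the masks as in [RRR]: cut them into groups of b bits, and represent a group with e zeros by e and its index among such groups. Add an offset and a prefix count for each group. A group then takes O(μ + eμ) bits. The masks support rank and select in O(μ) time and are encoded or decoded in O(λ) time. ∎

Coding a walk between stored endpoints also appears in [VWY]. The recursion above needs no mixing assumption on Q.

## 4. Inverting a function with few bits

The next lemma is a deterministic variant of the chains of Hellman [He], with a different rule in each layer as in [Oe].

**Lemma 4.** Let K ≥ 2 be a power of two with K³⁰ ≤ log n, and let log n ≤ m ≤ n. Suppose f: [m] → [m] has at most K preimages per value. There is an index of O(mμ/K + log n) bits that lists any f⁻¹(y) in O(K⁸ log m) steps. A step is one evaluation of f plus O(μ) time. The index is built deterministically from a table of f in O(mK²⁵) time.

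*Proof.* Here [m] = {0, …, m−1}. Put

p = K², T = 32K⁴, q = 2K⁴T, M = ⌈4m/K⌉.

Consider layers 0, …, p, each with mT nodes numbered from 0. Cut each layer into *ranges* of q consecutive nodes. A layer has at most m/K⁴ ranges. We grow M node-disjoint paths from the first M nodes of layer 0. A node on a path is called *active*.

**Construction.** Process the layers in order, and the ranges of each layer in order. Suppose the current range has z active nodes.

If z < K, their paths end. Otherwise let J be the next unused interval of [m] whose length is the power of two with z/(2K) < |J| ≤ z/K. If too few elements of [m] remain, stop the construction and end all paths.

We choose a hash function that maps each node of the range to a pair (i,t) ∈ J × [T]. The node *hits* i, and its *target* is node f(i)T + t of the next layer. An active node *fails* if its target is already active, or is also the target of another active node of the range. The path of a failing node ends. Every other active node extends its path to its target and *covers* i. The interval J and the hash function form the *rule* of the range.

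The hash function is an affine map over GF(qT), applied to the offset in the range and truncated to log(|J|T) bits. There are O(K²⁴) such maps. Under a random one, the values are uniform and pairwise independent.

The number of active nodes that hit a given i ∈ J has mean at least K and variance at most its mean. By Chebyshev's inequality, i is missed with probability at most 1/K. So at least half of the maps miss at most 2|J|/K elements. Among these maps, choose one with the fewest failures, by trying them all. Its number of failures is at most twice the expectation under a random map.

Each trial takes O(z) time, and the values z sum to at most pM = O(mK). This gives the construction time.

**Almost all elements are covered.** Let a(y) be the number of nodes of the form yT + t in the next layer that are active when the range is processed. Two given nodes have the same target with probability at most K/(|J|T). Since z/|J| < 2K, the expected number of failures in the range is at most

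(2K/T) Σ_{i∈J} a(f(i)) + 2K²z/T.

Now sum over the ranges of one layer. The numbers a(y) only grow, and their final sum is at most M. The intervals J are disjoint, and each y has at most K preimages. So the sum is at most 4K²M/T. Each layer thus has at most 8K²M/T = M/(4p) failures, and there are at most M/4 in total.

Ranges with z < K end at most pK·m/K⁴ ≤ M/4 paths in total. Hence every completely processed layer has at least M/2 active nodes in ranges with rules, and it uses more than M/(4K) elements of [m]. Processing p layers would use more than m elements. So the construction stops earlier, with fewer than q elements unused.

The number of uncovered elements is therefore at most q + 2m/K + M/4 = O(m/K).

**What is stored.** There are O(m/K²) ranges in all layers. Each rule takes O(μ) bits, if the start of J is stored relative to a value sampled every ⌈log² n⌉ ranges.

Store the set of the M path ends by (F4). Its universe has size O(mK⁶). Mapping the start of a path to the rank of its end is a permutation of [M]. It is evaluated in O(p) steps, by following rules until an end is met. Index it by (F5) with τ = ⌈log m⌉.

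Label each uncovered element i by f(i)K + j, where j < K is its index among the uncovered preimages of f(i). Store the uncovered set and the label set by (F4), and store the indices j in an array. Mapping ranks in the first set to ranks in the second is a permutation that is evaluated in one step. Index it by (F5) with the same τ.

The total is O(mμ/K + log n) bits.

**Query.** To find the uncovered preimages of y, test its K possible labels and invert those that are present.

To find the covered ones, start from each node yT + t in each of the layers 1, …, p. Follow rules until a path end is met, giving up if there is no rule. Invert the permutation to find the start of that path. Replay the path, and report each hit i with f(i) = y, discarding duplicates.

If i is covered and f(i) = y, then the path covering i passes through one of these pT starting nodes, so i is reported. The query takes O(pT·p log m) = O(K⁸ log m) steps. ∎

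## 5. The static index

Let K be the largest power of two that is at most β^{1/30}. Define ρ and c by the first case that applies.

| Case | Condition | ρ | c |
|---|---|---|---|
| (a) | σ ≤ √(log n) | 1/β | 1/b |
| (b) | β ≤ μ³⁰ | μ + μ²/β | 1 |
| (c) | β > μ³⁰ | μ²/K | K²⁵ |

**Lemma 5.** Let X be a fixed string of length at most n, whose symbols can be read in O(μ) time and whose blocks can be read in O(λ) time. There is an index of O(nρ) bits that answers cnt and pos in O(λ) time. It is built in O(cn) time and O(n/log n) bits of workspace, using only block reads.

The index is *local*. The query cnt(a,i) reads only the chunk containing i, and reads nothing if i = 0. The query pos identifies the chunk containing its answer without reading X, and then reads only that chunk.

*Proof.* Pad the last chunk with the largest symbol. Store cnt(a,jm) for every symbol a and chunk boundary jm, and apply (F3) to this sorted table. This takes O(n/log n) bits and reduces each query to O(1) queries inside one chunk. From now on, positions and keys are relative to a chunk, so keys have O(ℓ) bits.

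**Case (a).** Store all σ symbol counts at every block boundary, in O(μ) bits each. This takes O(nσμ/B) = O(n/β) bits. A vector of counts fits in O(1) words, so it can be advanced over a digit by a table lookup and an addition. Construction therefore takes O(n/b) time. A query uses at most one binary search over the blocks and scans one block digit by digit.

**Case (b).** We follow [GMR, GOR]. Sort the keys by counting sort. Cut the sorted list into groups of Θ(λ) keys, and store the first key of each group by (F3). For each group, store the shape and branching depths of its binary Patricia trie. Choose the group size so that this description has at most (log n)/4 bits. All this takes O(μ) bits and O(1) construction time per key.

A blind descent in such a trie takes O(1) table lookups, each consuming (log n)/4 bits of the key. So the permutation that maps a position to the rank of its key is evaluated in O(μ) time. Apply (F5) with τ = ⌈λ/μ⌉. This gives pos in O(λ) time, with O(1 + ℓμ/λ) = O(1 + μ²/β) bits per key.

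For cnt, find the group, descend blindly, and fetch the key of the leaf reached using pos. The first bit where that key differs from the query, together with the trie, determines the rank of the query [FG]. This takes O(λ) time.

**Case (c).** Here μ < 2K. Cut the sorted keys into groups of ⌈log² n⌉, and store the first key of each group by (F3). We split each group by a binary decision tree that tests prefixes through fingerprints, in the spirit of [BBPV].

Consider a node with key set F. If |F| ≤ K, it is a leaf. Otherwise take the longest bit string that is a prefix of more than 2|F|/3 keys. It is found in O(|F|) time by sliding a window over the sorted keys. Let v be its more popular one-bit extension. Between a third and two thirds of F have prefix v, and these keys form an interval of F. They go to one child and the other keys go to the second child. The tree has depth O(μ), and every leaf other than a root has more than K/3 keys.

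We need a short test for the prefix v that is correct on F. Let ℓ′ be the key length. If a key lacks the prefix v, then its first |v| bits differ from v by a nonzero integer with fewer than ℓ′ prime factors. So one of the first 2ℓ′ primes distinguishes at least half of these keys from v. Repeating on the remaining keys gives O(μ) primes that distinguish all of them.

The node stores |v|, these primes, the residues of v, the endpoints of the interval, and child pointers. This is O(μ²) bits per node, hence O(μ²/K) bits per key.

The primes can be found in O(|F|) time. For each possible difference, tabulate a vector of 2ℓ′ counters that indicates which primes do not divide it. Such a vector has O(ℓμ) = o(log n) bits, and the table has size n^{o(1)}. A round adds the vectors of the remaining keys and finds the largest counter by another lookup. The number of remaining keys at least halves in each round. All trees of the chunk are thus built in O(mμ) time.

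Let f(i) be the rank in the chunk of the smallest key in the leaf that contains the key of i. Each leaf stores this value as an O(μ)-bit offset in its group. The function f is evaluated in O(μ²) time and has at most K preimages per value. Index it by Lemma 4.

For pos(r), find the group by division and descend by rank, using the stored intervals. List the positions of the leaf by Lemma 4, sort their keys, and return the required one. For cnt, find the group and binary search in it with O(μ) calls to pos. The time is

O(K⁸ℓμ³) = O(λK⁸μ⁵/β) = O(λK¹³/β) = O(λ). ∎

## 6. Patches

As in [GHSV, MN], recent updates are kept apart from the static string. We first need two simple containers.

**Lemma 6.** The following strings support updates, and extraction of O(B) consecutive letters, in O(λ) time.

1. A ternary string of length O(n) in which all but O(u) letters equal one default letter, in O(uμ + n/log n) bits. It also supports rank and select for any set of letters in O(λ) time. The all-default string is created in O(n/log n) time.
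2. A string of length at most u over an alphabet of size σ′ ≤ σ, in O(u log σ′ + log n) bits.

*Proof.* For the first, cut the string into leaves. A leaf has at most log² n letters, and its run-length encoding with Elias γ-codes has at most (log n)/2 bits. Keep the invariant that no two adjacent leaves can be merged. After an update, O(1) splits and merges restore it. Link the leaves, keep their letter counts by (F2), and operate inside leaves by table lookup.

Two adjacent leaves together contain more than log² n letters or Ω(λ) non-default letters. This gives the space bound. They also contain Ω(log n) letters, which gives the extraction time.

For the second, use leaves of at most ⌈log_{σ′} n⌉ packed symbols in the same way. ∎

A *patch* over a fixed string X is a list of *columns*. Each column carries a symbol and is *kept*, *dead* or *added*. The *base* columns (kept or dead) spell X. The *live* columns (kept or added) spell the represented string Y.

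Initially all columns are kept. An insertion creates an added column immediately after the column of the preceding symbol, or at the front. A deletion removes an added column or makes a kept column dead.

The *owner* of a column is the last position of X whose column is at or before it, or position 1 if there is none. Owners never change. A block of X owns whatever its positions own.

**Lemma 7.** Suppose X supports cnt, pos and extraction of O(B) symbols in O(λ) time. Let n/B ≤ u = O(n). A patch that receives at most u updates takes O(uℓ + n/log n) bits. It supports updates, and the same three queries on Y, in O(λ) time. An initial patch can be prepared in O(uλ) time without knowing X.

*Proof.* We store three strings:

- A, the types of the columns in order;
- A′, the types after stably sorting the columns by symbol;
- I, the symbols of the added columns.

Store A and A′ by Lemma 6(1). Pad them with trailing kept letters, so that both start as n kept letters for every X. Store I both by (F1) and by Lemma 6(2).

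The number of columns whose pair (symbol, index) is at most (a,j) equals

κ(a,j) = cnt_X(a, rank_base(A,j)) + cnt_I(a, rank_added(A,j)).

Hence cnt_Y(a,i) = rank_live(A′, κ(a, select_live(A,i))), where selecting the 0-th letter returns 0.

For pos_Y(r), let j′ = select_live(A′,r). The corresponding column j is

- select_base(A, pos_X(rank_base(A′,j′))) if A′[j′] is kept;
- select_added(A, pos_I(rank_added(A′,j′))) otherwise.

Return rank_live(A,j). An update changes at most one letter in each of A, A′ and I, and κ locates the change in A′.

Extraction must not be slowed down by dead columns, so we add one rule. After deleting a symbol owned by some block, take two kept columns of that block, or as many as remain. Make each one dead and put an added copy immediately after it. This leaves Y and the owners of its symbols unchanged.

A full block that still has a kept column has now suffered fewer than B/2 deletions, so it owns more than B/2 live columns. Hence the kept symbols in any range of O(B) symbols of Y come from O(1) blocks. We find these blocks by rank and select on A. For each one, its kept symbols in the range span O(B) columns. Extract that part of A, the block of X, and the matching part of I, and merge them. The rest of the range consists of O(1) substrings of I. ∎

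Suppose X uses the index of Lemma 5. The formulas above then give the following property.

**Locality.** A query on Y reads only chunks of X that contain the owner of a position being queried, returned or extracted.

## 7. Proof of Theorem 1

### 7.1 Phases and passes

At the start of a *phase* we have:

- a string X, stored in pieces by Lemma 3 and indexed by Lemma 5;
- a *frozen* patch over X, representing a string Y;
- an initial *active* patch over Y, representing S.

All operations go to the active patch. By Lemma 7, applied twice, they take O(λ) time. Longer substrings are extracted B symbols at a time, in O(λ + L/β) time.

A phase consists of ⌈cb⌉ + 1 *passes* of ⌈n/B⌉ updates each. It thus has u = Θ(cn/λ) updates. Each update also performs O(λ) steps of background work. This provides Θ(n/b) steps per pass and Θ(cn) per phase, with constants as large as we need. A background read of O(B) symbols is always completed within one update.

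Before the last pass, the background work builds the index of Y and prepares a new initial patch. It also frees the patch and index discarded by the previous phase.

In addition, **every pass rewrites the whole store** from left to right. (Background recompression is also used in [JSS].) The last pass writes the pieces of Y, and the other passes write the pieces of X again. For each piece we gather its blocks and their proxies, as described in Section 7.2, and apply Lemma 3. We then free, from left to right, the old pieces that are no longer needed. Only then do we start the next piece. A pass takes O(n/b) time and O(n/log n) bits of workspace.

In an ordinary pass, a new piece simply replaces its old copy.

In the last pass, suppose Y[1..y] has been written. Queries on Y that concern this prefix use the new index and the new pieces. For pos, the new index tells us whether this is the case, and an extraction is split at y. All other queries go through the frozen patch. By locality, we may free every old piece before the one that contains the owner of Y[y+1]. When y = |Y|, we free them all.

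At the end of the phase, we discard the frozen patch and the old index. Then Y becomes the new X, the active patch is frozen, and the prepared patch becomes active. This takes O(1) time. The whole structure starts from empty strings, after O(nλ) time of initialization.

### 7.2 Choosing the proxies

The *image* of a block of Y consists of the symbols of S that it owns. The image of a block of X is defined by composing ownership through the two patches.

The images of the blocks of one string are disjoint substrings of S. An occurrence of a symbol stays in the same image until it is deleted. This also holds across a phase boundary, where Y is renamed X.

The *edits* of a block are the dead and added columns that it owns, directly or through this composition. They are counted by O(1) rank and select queries. When a pass reaches a block, it chooses the proxy as follows.

- If the block has fewer than B edits, its proxy is its **current image**. The common subsequence consists of the symbols that are kept in each patch involved. Each relevant interval of columns has length at most 2B, so the proxy and its masks are obtained in O(λ) time.
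- Otherwise its proxy is empty.

In both cases, e_j is at most the number of edits of the block. An update creates O(1) edits, each belonging to at most one block. The patches contain the updates of at most two phases. Therefore Σe_j = O(u) over any one pass.

### 7.3 Space

Fix any moment. Every stored piece was written in the current pass or the previous one.

Set aside the most recently completed piece and the first surviving old piece. Each takes O(n/log n) bits, because a piece never needs more than O(ℓ) bits per symbol besides its tables. By the freeing rule, the blocks of all remaining pieces have pairwise disjoint images.

Call a pair of digits in a proxy *intact* if its 2b symbol occurrences are still consecutive in S. Every pair was intact when it was read, at most 2⌈n/B⌉ updates ago. An update spoils O(1) pairs from each pass. So only O(n/B) pairs are not intact.

Let P attain the minimum in (2) for the current string S and order k₀. Let P(y | x) be the probability that P generates digit y after digit x, and put

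Q(x,y) = (P(y | x) + σ^{−b})/2.

This matrix is stochastic, and it has identical rows if k₀ = 0. It therefore gives an upper bound on Γ for every piece.

Under Q, every pair costs O(log n) bits. An intact pair costs at most 1 plus the terms of (2) at the b positions of its second digit. These positions are distinct for distinct pairs, because the images are disjoint. Summing over the remaining pieces gives

ΣΓ ≤ 𝓗_{k₀}(S) + O(n/b) + O((n/B) log n) = 𝓗_{k₀}(S) + O(nμ/β).

Now add the other terms of Lemma 3, the O(1) patches and indexes, and the workspace. The total is

𝓗_{k₀}(S) + O(nμ/β + nρ + uℓ).

Here uℓ = O(cnℓ/λ) = O(cnμ²/β). The redundancy in the three cases is as follows.

- In case (a), ℓ = O(μ) and u = O(n/B), so it is O(nμ/β).
- In case (b), it is O(nμ + nμ²/β). This is O(nμ²/β^{1/30}), because β^{1/30} ≤ μ.
- In case (c), it is O(nμ²/K + nμ²K²⁵/β) = O(nμ²/β^{1/30}).

### 7.4 The largest alphabets

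Suppose σ > n/log⁶ n. Then β = Θ(1) and k₀ = 0. Write each symbol as a pair (a,a′), where the high part a has ⌊n/log⁶ n⌋ possible values and the low part a′ has O(log⁶ n).

Keep the string of high parts in the structure above. Its zero-order entropy is at most that of S. Keep the low parts twice, in O(nμ) bits. One copy is in text order and uses Lemma 6(2). The other copy, V, is stably sorted by high part and uses (F1).

With cnt and pos referring to the high parts,

rank_{(a,a′)}(i) = rank_{a′}(V, cnt(a,i)) − rank_{a′}(V, cnt(a,0)),

select_{(a,a′)}(j) = pos(select_{a′}(V, rank_{a′}(V, cnt(a,0)) + j)).

An update changes one position in each string, and cnt locates it in V. Access and extraction combine the two strings in text order. The redundancy is O(nμ²). This proves Theorem 1. ∎

**Remark.** We treated n as a capacity. Global rebuilding maintains n = Θ(|S|), as long as σ ≤ |S| and words have Θ(log |S|) bits. Initialize a new instance in the background, and move O(1) symbols per update from the front of the old instance to the back of the new one. Answer queries on the concatenation. The space bound is preserved because 𝓗_k(U) + 𝓗_k(V) ≤ 𝓗_k(UV).

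## 8. Proof of Theorem 2

We erase some memory cells and recover the string from the queries that still work, following the cell-elimination idea of Golynski [Go]. The hard strings are concatenations of codewords. Such strings have low H_k and tolerate many lost answers.

Notation other than n, σ, β, k, r and t is local to this section. Let w be the cell size, and put

h = ⌊(log n)/80⌋, M = 2^h, d = ⌊k/2⌋, θ = ⌈β⌉,

R = 4θ⌈log t⌉, q = ⌊σ/R⌋, Λ = ⌈2tRw/h⌉.

Since β ≥ 100, we have d ≥ β/9. Since σ ≥ log⁷ n, we have R = O(log n), Λ = O(log² n), and R/q ≤ Λ/q ≤ σ^{−1/2}.

### The code

We use the symbols [R] × [q]. A *word* has length R, and its j-th symbol has the form (j,v). We claim that there are M² words with two properties.

1. Any two of the words agree in fewer than d positions.
2. For every set A of at most Λ symbols, at most 12|A|/θ words have θ or more symbols in A.

Choose the words independently and uniformly. Property 1 fails with probability at most M⁴(R/q)^d ≤ n^{1/20−1/18} = o(1).

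For property 2, fix a set A of size a, where 1 ≤ a ≤ Λ. A word has at least θ symbols in A with probability at most (a/q)^θ ≤ σ^{−θ/2}. Since M² ≤ σ^{θ/4}, the probability that ⌈12a/θ⌉ words do so is at most σ^{−3a}. Summing over all sets gives at most Σ_{a≥1} σ^{−2a} = o(1). This proves the claim.

### The hard distribution

Split the words into M classes of M words each, and let N = ⌊n/R⌋. The string S consists of N independent *phrases*, where phrase e is uniform in class e mod M. Fill any remaining positions with a prefix of a fixed word of the next class. The Shannon entropy of S is Nh.

Every such string satisfies 𝓗_k(S) ≤ (N+1)h. To see this, consider the source that emits phrases forever, and any position after the k-th. The previous symbol reveals the offset within the current phrase. If at least d symbols of this phrase have been emitted, the last d identify its word, by property 1. Otherwise the last k ≥ 2d symbols contain the whole emitted part of the phrase and d symbols of the previous phrase. The latter identify the current class.

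In both cases, the last k symbols determine the distribution of the next symbol. The source emits S with probability at least 2^{−(N+1)h}, so (2) gives the bound.

We may therefore pad every representation to s = ⌈((N+1)h + r)/w⌉ cells.

### Erasing cells

Consider the NR select queries whose answers lie in the N phrases. Each phrase has R of them. Call a cell *light* if at most Λ of these queries probe it. At most tNR/Λ ≤ s/2 cells are not light.

Using public randomness, sample each cell independently with probability δ = 1/(12t). *Erase* the sampled cells that are light. A query that probes an erased cell is *blocked* at the first such cell. The number Z of blocked queries satisfies E[Z] ≤ δtNR.

Call a phrase *damaged* if at least R/2 of its queries are blocked. There are at most 2Z/R damaged phrases. A damaged phrase is *concentrated* if some cell blocks at least θ of its queries, and *scattered* otherwise.

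Fix S and a phrase, and let x_c be the number of its queries that probe cell c. If the phrase is scattered, then

Σ_{sampled c} min(x_c, θ)/θ ≥ R/(2θ).

The left side is a sum of independent variables in [0,1], with mean at most δtR/θ = R/(12θ). The Chernoff bound gives Pr[sum ≥ x] ≤ 2^{−x} whenever x is at least six times the mean. So the phrase is scattered with probability at most 2^{−R/(2θ)} ≤ t^{−2}.

### The encoding

Group the phrases into *segments* of M consecutive phrases. We encode S in four parts, with O(log n) further bits to delimit them.

**Part 1** lists the number of occurrences of each symbol in each segment. It takes O((N/M + 1)σ log n) = o(δNh) bits. From it the decoder learns the NR queries and the segment containing each answer.

**Part 2** has one bit per sampled cell, telling whether the cell is erased, followed by the contents of all cells that are not erased. Its expected length is at most sw + δs − δsw/2.

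The decoder can now run every query, and learns either its answer or the cell that blocks it. An undamaged phrase has more than R/2 ≥ d known symbols, so property 1 identifies it.

**Part 3** lists the scattered phrases with their indices. Its expected length is O(N(log n)/t²) = o(δNh).

**Part 4** identifies the concentrated phrases. For each segment and each erased cell, the decoder forms the set A of the symbols of that segment's queries that are blocked at that cell. Since the cell is light, |A| ≤ Λ. Call a pair (segment, word) a *candidate* if the word has at least θ symbols in one of the sets of that segment.

By property 2, there are at most 12Z/θ candidates. Every concentrated phrase is a candidate. A candidate determines its phrase index, because each class occurs at most once per segment. So it suffices to specify a subset of at most 2Z/R candidates.

By the bound Σ_{i≤y} C(x,i) ≤ (ex/y)^y, this takes at most (2Z/R) log(6eR/θ) + 1 bits. Since R/θ = O(log t), the expectation is O(δNt log log t). This is o(δNh) by the assumption on t.

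### Conclusion

The four parts determine S, so their expected total length is at least Nh. Hence

Nh ≤ sw − δs(w/2 − 1) + o(δNh).

Since Nh ≤ sw ≤ Nh + r + O(log n), it follows that

r ≥ (1/2 − o(1))δNh = Ω(n log n/(tR)) = Ω(n log σ/(t log t)).

For query time O(λ), take t = Θ(λ). Then t log log t = o(log n) and t log t = Θ(log n), so r = Ω(n/β). ∎
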